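\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rem}{\par\bigskip\noindent{\bf Remark} }{\par\bigskip}
\newenvironment{example}{\par\bigskip\noindent{\bf Example} }{\par\bigskip}
\newenvironment{proof}{\par\bigskip\noindent{\bf Proof:} }{\hfill$\square$\par\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\begin{center}
{\Large\bf On the Invariance of the Conway Polynomial \\[1ex]
for Virtual Knots and Links} \\[3ex]
\large Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{abstract}
A short, self-contained proof is given that Sawollek's determinant is an
invariant of virtual links up to powers of its first variable. The
Reidemeister moves are treated in all orientations at once and without
multiplying crossing matrices, because a triangular matrix of size at
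most three is determined by its diagonal and its weighted row and column
sums. The vanishing on classical links and the skein relation follow in
a few lines each.
\end{abstract}

\section*{Introduction}

In \cite{saw} Sawollek assigns to a virtual link diagram $D$ a
polynomial $Z_D(x,y)$, given by a determinant of Jaeger, Kauffman, and
Saleur \cite{jks}. His main theorem states that $Z_D$ is an invariant of
virtual links up to powers of $x$, with no ambiguity in the sign or in
the power of $y$. For the Reidemeister moves of types II and III his
proof refers to \cite{jks}, and he derives a Conway-type skein relation
from the state model of that paper.

Other proofs have been given since. The determinant belongs to a module
attached to the link, see \cite{kr} and \cite{sw03}. The module fixes it
only up to factors $\pm x^iy^j$, and for a finer result the row and
column operations have to be followed through each oriented move
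(compare \cite{bm}). In \cite{boden} the polynomial is normalized by
means of virtual braids and their Markov moves. The shortest route so
far seems to be the one indicated by Mellor \cite[Proposition 1]{mel}:
Polyak's theorem \cite{pol} reduces the oriented moves to four, and the
four determinant calculations are left as an exercise.

The proof below needs neither a reduction of the set of moves nor these
calculations. The part of the diagram that is changed by a move is
summarized in a triangular matrix $T$ of size at most three. Its
diagonal is visibly the same before and after the move, and suitably
weighted row and column sums of $T$ depend only on the endpoints of the
strands. These data determine $T$.

The tools are known. Reading Burau matrices as sums over walks is an
idea of Jones \cite{jon}, developed by Lin, Tian, and Wang \cite{ltw}
and, in two variables, by Silver and Williams \cite{sw01}. Bar-Natan and
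van der Veen \cite{bv} use such walks on diagrams with subdivided edges,
and a factorization like (\ref{local}) below occurs in \cite{klw}. The
fixed vectors of Burau matrices are classical, and the numbering of
regions is Alexander's \cite{alex}. The closest arguments are those of
\cite{ltw} and \cite{bv}, where the matrices for the two sides of a move
are calculated and compared. What appears to be new here is that the two
fixed vectors force these matrices to agree.

Section \ref{moves} recalls the facts on diagrams that are needed.
Section \ref{invariance} contains the proof of the main theorem,
followed by the other general properties of $Z_D$ stated in \cite{saw};
one sign in the skein relation is corrected. Section \ref{group} adds,
for completeness, the contrasting result on the link group, and Section
\ref{conclusion} reviews what the proof uses.

\section{Virtual Link Diagrams and Their Moves}
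\label{moves}

A {\em virtual link diagram\/} consists of finitely many oriented closed
curves in general position in the plane, each double point being a
positive, negative, or virtual crossing \cite{kauf}. A {\em virtual
link\/} is a class of diagrams modulo orientation preserving
homeomorphisms of the plane, the classical Reidemeister moves I, II,
III, and the {\em virtual moves}. The latter are the moves I, II, III
with all crossings virtual and the move that slides a strand with two
virtual crossings past a classical crossing.

An {\em edge\/} runs from a classical crossing to the next one, virtual
crossings being disregarded. A component without classical crossings is
called a {\em free circle}. Every classical crossing is viewed with both
strands pointing upwards, so that it has an incoming and an outgoing
half-edge on each of the {\em sides\/} $l$ (left) and $r$ (right). The
overcrossing strand runs from $l$ to $r$ at a positive crossing and from
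$r$ to $l$ at a negative one.

A classical move takes place in a disk $U$ that contains $k \leq 3$
strands and no virtual crossing. It fixes the {\em entrance\/} and the
{\em exit\/} of each strand on $\partial U$. In a move of type II or
III, the strands are simple arcs lying one above the other, in the same
order before and after the move. The two crossings of a move of type II
have opposite signs, and a move of type III preserves the sign of the
crossing between any two of its strands.

Let $U$ be any disk without virtual crossings, and fix a base point on
$\partial U$ off the diagram $D$. Number each region of $U \setminus D$
by counting how often a path in $U$ from the base point to the region
crosses $D$, with $+1$ for passing from the left of a strand to its
right and $-1$ for the reverse. The path does not matter since $U$ is
simply connected. For a point $p$ of $D \cap U$ other than a crossing,
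let $h(p)$ be the number of the region on its left. This {\em Alexander
numbering\/} has two properties.
\begin{itemize}
\item[(A)] At each crossing, $h$ has a common value $m$ on the two left
half-edges and the value $m+1$ on the two right ones.
\item[(B)] A move in $U$ does not change $h$ at the entrances and exits,
because there the path can be taken along $\partial U$.
\end{itemize}

\section{The Polynomial and Its Invariance}
\label{invariance}

Let $D$ have the classical crossings $c_1, \ldots, c_n$ and the writhe
$w(D)$. Put $u := -xy^{-1}$ and $v := -y$, so that $uv = x$. Then the
crossing matrices of \cite{saw} are
\[ M_+ = \begin{pmatrix} 1-x & v \\ u & 0 \end{pmatrix}
\qquad \mbox{and} \qquad
M_- = \begin{pmatrix} 0 & u^{-1} \\ v^{-1} & 1-x^{-1} \end{pmatrix} . \]
Their columns belong to the incoming and their rows to the outgoing
half-edges, in the order $l, r$. Let $M := \mathrm{diag}(M_1, \ldots,
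M_n)$, where $M_i = M_\pm$ according to the sign of $c_i$. Let $P$ be
the permutation matrix with a $1$ in row $(j,b)$ and column $(i,a)$
whenever an edge leaves $c_j$ on side $b$ and enters $c_i$ on side $a$.
The {\em Conway polynomial\/} of $D$ is
\[ Z_D(x,y) := (-1)^{w(D)} \det(M-P) \]
if $D$ has no free circle, and $Z_D(x,y) := 0$ otherwise.

\begin{rem}
In \cite{saw} the last convention is spelled out only for $n = 0$. It is
forced in general, since a curl on a free circle contributes the
singular block $M_\pm - I$ to $M-P$. Using the transpose of $P$ would
only interchange $u$ and $v$, which affects none of the theorems below.
\end{rem}

\begin{thm}
\label{main}
Up to multiplication by powers of $x^{\pm 1}$, the polynomial $Z_D \in
\mathbb Z[x^{\pm 1}, y^{\pm 1}]$ depends only on the virtual link
represented by $D$. More precisely, $Z_D$ is multiplied by
$x^\varepsilon$ when a curl of sign $\varepsilon$ is added whose
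crossing is first met as an undercrossing. It is unchanged by the other
curls and by all remaining moves.
\end{thm}

\begin{proof}
Homeomorphisms and virtual moves change neither $M$, $P$, $w(D)$ nor the
number of free circles, so only the classical moves are at issue. Two
facts are read off from the crossing matrices. The entries of
$M_\varepsilon$ for the four ways through a crossing are
\begin{equation}
\label{weights}
\begin{array}{c|c|c|c}
\mbox{over to over} & \mbox{under to under} & \mbox{over to under} &
\mbox{under to over} \\ \hline
u^\varepsilon & v^\varepsilon & 1-x^\varepsilon & 0
\end{array}
\end{equation}
and there are the fixed vectors
\begin{equation}
\label{fixed}
M_\pm \begin{pmatrix} 1 \\ u \end{pmatrix} =
\begin{pmatrix} 1 \\ u \end{pmatrix} , \qquad
(1, v) \, M_\pm = (1, v) .
\end{equation}
Schur's formula will be used over the field $\mathbb Q(x,y)$: if $W =
\left( \begin{smallmatrix} W_0 & B \\ C & N \end{smallmatrix} \right)$
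and $I-N$ is invertible, then
\begin{equation}
\label{schur}
\det(I-W) = \det(I-N) \, \det \bigl( I - W_0 - B(I-N)^{-1}C \bigr) .
\end{equation}

\medskip\noindent
{\em a) Marking the diagram.} Mark finitely many points of $D$ away from
the crossings, at least one on every edge and every free circle. From a
mark $p$ follow the orientation. If a mark $q$ is reached before any
classical crossing, there is a {\em step\/} from $p$ to $q$ of weight
$1$. Otherwise a crossing is reached, and there is a step from $p$ to
the first mark on each of its two outgoing edges, weighted as in
(\ref{weights}). Let $W_{qp}$ be the weight of the step from $p$ to $q$,
and $0$ if there is none. If $D$ has $\mu$ components then
\begin{equation}
\label{marks}
Z_D = (-1)^\mu \det(I-W) .
\end{equation}

To see this, let $q$ directly follow a mark $p \neq q$ on the same edge
or free circle, and apply (\ref{schur}) with $N = (W_{qq}) = (0)$. In
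$W_0 + BC$ the steps that started at $q$ start at $p$ instead, so this
is the matrix of the marking without $q$. Hence one mark on each edge
and free circle may be assumed. A free circle then gives a zero row of
$I-W$. If there is none, label each mark by the half-edge $(i,a)$ at
which its edge ends. Then $W = P^{-1}M$, and $\det(M-P) = \det P
\det(I-W)$ since the size $2n$ is even. Let $J$ interchange $l$ and $r$
at every crossing, so that $\det J = (-1)^n = (-1)^{w(D)}$. The
permutation $P^{-1}J$ sends each of the $2n$ edges to the next one on
its component and thus has $\mu$ cycles. Therefore $(-1)^{w(D)} \det P =
(-1)^\mu$, and (\ref{marks}) follows.

\medskip\noindent
{\em b) Isolating the move.} Let $D$ and $D'$ differ by a classical move
in the disk $U$; they have the same $\mu$. Mark the entrances and exits,
use the same marks for both diagrams outside $U$, and put one {\em
inner\/} mark on each edge contained in $U$. The steps of $D$ within $U$
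form a matrix
\[ L = \begin{pmatrix} A & B \\ C & N \end{pmatrix} \qquad
\begin{array}{l}
\mbox{columns: entrances, then inner marks,} \\
\mbox{rows: exits, then inner marks.}
\end{array} \]
It will be seen in c) that $I-N$ is invertible. Put $T := A +
B(I-N)^{-1}C$, a $k \times k$ matrix. By (\ref{schur}),
\begin{equation}
\label{local}
\det(I-W) = \det(I-N) \, \det(I - V - T) ,
\end{equation}
where $T$ is extended by zeros and $V$ is the matrix of the steps
outside $U$. The same holds for $D'$ with matrices $N'$, $T'$ and the
same $V$.

Put $\alpha(p) := u^{h(p)}$ and $\beta(p) := v^{h(p)}$ for the marks in
$U$. Write $\alpha$ as a column and $\beta$ as a row, with the
subscripts $\inn$, $\out$, $0$ for entrances, exits, and inner marks. A
step along an edge does not change $h$, and (A) and (\ref{fixed}) apply
at each crossing. Hence
\[ L \begin{pmatrix} \alpha_\inn \\ \alpha_0 \end{pmatrix} =
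\begin{pmatrix} \alpha_\out \\ \alpha_0 \end{pmatrix} , \qquad
(\beta_\out, \beta_0) \, L = (\beta_\inn, \beta_0) . \]
Eliminating $\alpha_0 = (I-N)^{-1} C \alpha_\inn$ and $\beta_0 =
\beta_\out B (I-N)^{-1}$ gives $T\alpha_\inn = \alpha_\out$ and
$\beta_\out T = \beta_\inn$. By (B), $T'$ satisfies the same equations,
so $E := T - T'$ satisfies $E\alpha_\inn = 0$ and $\beta_\out E = 0$. As
no entry of $\alpha$ or $\beta$ vanishes,
\begin{equation}
\label{alone}
\mbox{\em no row or column of $E$ has exactly one non-zero entry.}
\end{equation}

\medskip\noindent
{\em c) Comparing the two diagrams.} For a move of type I, let $D$
contain the curl. Then $N'$ is empty, and the only entry of $N$ is the
weight of the step from the mark on the loop to itself. By
(\ref{weights}), $\det(I-N)$ is $x^\varepsilon$ if the crossing is first
met as an undercrossing and $1$ otherwise. The $1 \times 1$ matrix $E$
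vanishes by (\ref{alone}).

For a move of type II or III, number the strands from top to bottom. By
(\ref{weights}), a step of non-zero weight advances along its strand or
drops to a lower one. So $N$ is nilpotent, $\det(I-N) = 1$, and
\[ T = A + BC + BNC + BN^2C + \cdots . \]
Thus $T_{ji}$ is the sum, over all walks in $U$ from the $i$-th entrance
to the $j$-th exit, of the product of the weights of their steps. No
such walk of non-zero weight climbs, so $T$ is lower triangular and
$T_{ii} = u^a v^b$, where $a$ and $b$ are the sums of the signs of the
overcrossings and of the undercrossings on the $i$-th strand. All this
holds for $D'$ too, and the move preserves $a$ and $b$. Therefore
\[ E = \begin{pmatrix} 0 & 0 \\ E_{21} & 0 \end{pmatrix}
\qquad \mbox{or} \qquad
E = \begin{pmatrix} 0 & 0 & 0 \\ E_{21} & 0 & 0 \\
E_{31} & E_{32} & 0 \end{pmatrix} . \]
Apply (\ref{alone}) to the second row and, if $k = 3$, to the second
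column and then the third row. This gives $E = 0$.

So $T = T'$ for every move, and the theorem follows from (\ref{marks})
and (\ref{local}).
\end{proof}

If $Z_D \neq 0$, divide it by the lowest power of $x$ occurring in it
and call the result $\widetilde Z_D$. Otherwise put $\widetilde Z_D :=
0$.

\begin{cor}
Diagrams of the same virtual link have the same polynomial $\widetilde
Z_D \in \mathbb Z[x, y^{\pm 1}]$. \hfill $\square$
\end{cor}

The remaining properties of $Z_D$ can be read off from (\ref{marks}).

\begin{thm}
\label{vanish}
Let $D$, $D_1$, $D_2$ be virtual link diagrams.
\begin{itemize}
\item[a)] If all crossings of $D$ are classical then $Z_D = 0$.
\item[b)] $Z_D(x,-x) = Z_D(x,-1) = 0$.
\item[c)] Switching a classical crossing does not change $Z_D(1,y)$.
\item[d)] For a disjoint union, $Z_{D_1 \sqcup D_2} = Z_{D_1} Z_{D_2}$,
and likewise for $\widetilde Z$.
\end{itemize}
\end{thm}

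\begin{proof}
In a), take a disk containing all of $D$. Then $W\alpha = \alpha$ by (A)
and (\ref{fixed}), so $I-W$ is singular. In b), $u = 1$ or $v = 1$, so
by (\ref{fixed}) all row sums or all column sums of $I-W$ vanish. For
c), note that $M_+ = M_-$ at $x = 1$. In d), $W$ is block diagonal and
$\mu$ is additive, and the lowest exponents of $x$ add in a non-zero
product.
\end{proof}

A {\em skein triple\/} $(D_+, D_-, D_0)$ consists of diagrams that agree
outside a disk in which they show a positive crossing, a negative
crossing, and the oriented smoothing, respectively.

\begin{thm}
\label{skein}
Every skein triple satisfies
\[ x^{-\frac12} Z_{D_+} - x^{\frac12} Z_{D_-} =
(x^{\frac12} - x^{-\frac12}) Z_{D_0} . \]
\end{thm}

\begin{proof}
Use the same marks for the three diagrams, four on the boundary of the
disk and none inside it. The matrices $W$ then differ only in one $2
\times 2$ block, which is
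\[ M_+ = I + K, \quad M_- = I + x^{-1}K, \quad \mbox{or} \quad I,
\qquad \mbox{where } K := \begin{pmatrix} -x & v \\ u & -1
\end{pmatrix} . \]
Let $f(\lambda)$ be the value of $\det(I-W)$ for the block $I + \lambda
K$. Since $K$ has rank one, $f$ has degree at most one in $\lambda$, so
$f(1) - x f(x^{-1}) = (1-x) f(0)$. Smoothing changes $\mu$ by one, and
thus (\ref{marks}) gives $Z_{D_+} - x Z_{D_-} = (x-1) Z_{D_0}$.
\end{proof}

\begin{cor}
The polynomials $Z'_D := t^{-w(D)} Z_D(t^2,y)$ satisfy $Z'_{D_+} -
Z'_{D_-} = (t - t^{-1}) Z'_{D_0}$. \hfill $\square$
\end{cor}

\begin{rem}
In \cite{saw} the right-hand sides of the last two relations carry the
opposite sign. That sign is the correct one for $(-1)^{w(D)} Z_D$, i.e.,
for the determinant without the writhe factor, as Theorem \ref{skein}
shows. The following example confirms the sign for $Z_D$ itself.
\end{rem}

\begin{example}
Let $D_+$ be the virtual trefoil with two positive crossings. The value
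calculated in \cite{saw} factors as
\[ Z_{D_+} = (x-1)(y+1)(xy^{-1}+1) . \]
The diagram $D_-$ represents the trivial knot, so $Z_{D_-} = 0$, and
$D_0$ is a Hopf diagram with one positive and one virtual crossing, so
\[ Z_{D_0} = - \det \begin{pmatrix} 1-x & -y-1 \\ -xy^{-1}-1 & 0
\end{pmatrix} = (y+1)(xy^{-1}+1) . \]
Thus $Z_{D_+} - xZ_{D_-} = (x-1) Z_{D_0} \neq 0$.
\end{example}

\section{The Alexander Polynomial of the Link Group}
\label{group}

The Wirtinger presentation of a diagram $D$, with $g$ generators, has an
Alexander matrix over $\mathbb Z[t^{\pm 1}]$. The greatest common
divisor $\Delta_D(t)$ of its minors of size $g-1$ is defined up to the
units $\pm t^m$. Sawollek shows that Theorem \ref{skein} has no analogue
for this polynomial. His argument is already short and is only
rearranged here.

\begin{thm}
For every diagram $D$, let $A_D$ be a unit multiple of $\Delta_D$. If
$p_1, p_2, p_3 \in \mathbb Z[t^{\pm 1}]$ satisfy $p_1 A_{D_+} + p_2
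A_{D_-} + p_3 A_{D_0} = 0$ for all skein triples, then $p_1 = p_2 = p_3
= 0$.
\end{thm}

\begin{proof}
The presentations $\langle a \rangle$, $\langle a, b \rangle$, and
$\langle a, b \mid ab = ba \rangle$ give $\Delta = 1$, $0$, and $t-1$.
So the skein triples at a classical crossing of the positive Hopf
diagram, of the negative one, and of the one with a virtual crossing
have the values
\[ (t-1, \, 0, \, 1), \qquad (0, \, t-1, \, 1), \qquad
(t-1, \, t-1, \, 1) . \]
By the first two, $(t-1)p_1$ and $(t-1)p_2$ are unit multiples of $p_3$.
By the third, $p_3$ is then annihilated by a sum of three units. Such a
sum is odd at $t = 1$ and hence non-zero. Therefore $p_3 = 0$, and $p_1
= p_2 = 0$ follows.
\end{proof}

\section{Concluding Remarks}
\label{conclusion}

Apart from elementary properties of determinants, the proof of Theorem
\ref{main} rests only on the table (\ref{weights}), the fixed vectors
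(\ref{fixed}), and the numbering of the regions of a disk. The
directions of the strands affect the exponents in $\alpha$ and $\beta$,
but (\ref{alone}) needs only that the entries of these vectors are
non-zero. For this reason braid-like and cyclically oriented moves do
not have to be told apart. The identity $M_+M_- = I$ and the
Yang-Baxter equation for $M_+$ are never checked; they are special
cases of the conclusion $T = T'$.

The argument has no room to spare. One fixed vector suffices for the
moves of types I and II, and the second is needed for type III. For four
strands, a strictly lower triangular matrix annihilated by both vectors
could still have a block of rank one in its lower left corner. Three
strands, however, are all that a Reidemeister move involves.

\end{document}
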